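\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Dfn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}
\def\bc{{\mathbb C}}
\def\be{{\mathbb E}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\addtocounter{section}{-1}

\begin{document}

\title[First-order Dirac operators]{First-order Dirac operators and spectral triples for metric measure spaces and the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a compact metric space whose distance comes from a finite-dimensional measurable differential calculus, and whose measure vanishes on rectifiable curves. We construct a self-adjoint operator with compact resolvent, on a bundle of finite rank, whose commutator with a Lipschitz function is exactly Clifford multiplication by its differential. More generally, we characterize, up to multiplicity, the symbols of the finite-rank spectral triples over such a measure which satisfy Connes' order-one condition. On a doubling space the metric dimension can be taken equal to the Minkowski dimension, and on an Ahlfors regular space no smaller value is possible. For the Sierpinski gasket in harmonic coordinates we obtain an explicit Dirac operator of rank two, which recovers Kigami's energy and geodesic distance and whose eigenvalues have the growth given by the Hausdorff dimension.
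\end{abstract}

\maketitle

\section{Introduction}

\noindent Connes' description of a closed spin manifold through its Dirac operator $D$ rests on two facts \cite{Co1}. The resolvent of $D$ is compact, and the commutator $[D,f]$ is Clifford multiplication by $df$, so that
\begin{equation}\label{cliff}
[D,f]^2=-|\nabla f|^2
\end{equation}
for real $f$. That $D$ is a differential operator of first order is expressed by the {\em order-one condition} $[[D,f],g]=0$, one of the axioms in \cite{Co2}.

Many singular spaces have a differential $df$. This is so for doubling spaces with a Poincar\'e inequality \cite{Ch}, for Dirichlet spaces \cite{CS}, and for the Sierpinski gasket with the measurable Riemannian structure of Kusuoka and Kigami \cite{Ku,Ki}. Weaver's derivations \cite{We1} give a common language for these examples. A basic question in the noncommutative fractal geometry proposed by Lapidus \cite{La} is whether such a calculus comes from a Dirac operator. Christensen, Ivan and Lapidus ask in \cite[Section 9]{CIL} for a link between spectral triples, analysis on fractals and harmonic coordinates. Lapidus and Sarhad \cite{LS} propose a ``global'' Dirac operator on the gasket, made from Kigami's gradient.

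Each of the constructions known to us gives up a part of this goal. The triples built on curves in \cite{CIL,CIS,LS} satisfy the order-one condition and measure the geodesic distance, but they live on countably many curves, a null set for the volume, and do not see the gradient of the space. The sums of two-point triples in \cite{CI}, which answer a question of Rieffel \cite{Ri} for all compact metric spaces, violate the order-one condition. So do the triples of \cite{CGIS,GI}, which recover the energy as a residue. The operator $\partial+\partial^*$ of a Dirichlet form \cite{HT,HKT} has the right commutators, but its kernel is infinite-dimensional on a space like the gasket. The horizontal Dirac operators of Carnot manifolds also fail to have compact resolvent \cite{Ha}.

We show that nothing of this need be given up. Let $\sigma$ be a matrix-valued derivation of the Lipschitz algebra of a compact metric space $X$, whose norm is the Lipschitz constant, and suppose that the underlying measure $\mu$ vanishes on rectifiable curves. Theorem \ref{main} gives a self-adjoint operator $D$ with compact resolvent, on a bundle of finite rank over $(X,\mu)$, with the following properties.
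\begin{itemize}
\item[(i)] The operator $i[D,f]$ is a finite direct sum of copies of $\pm\sigma(f)$. For a Clifford symbol, \eqref{cliff} holds.
\item[(ii)] The Connes distance is exactly the given one.
\item[(iii)] The eigenvectors are equidistributed, on average, according to $\mu$.
\item[(iv)] If $X$ is doubling, the metric dimension is any prescribed number not smaller than the upper Minkowski dimension.
\end{itemize}
Conversely, every order-one triple which metrizes $X$ gives such a derivation. The theorem requires no self-similarity, no Poincar\'e inequality and no formula for integration by parts.

The operator in this theorem depends on many choices, and (iii) and (iv) are arranged by adjusting mass terms. For the gasket in harmonic coordinates, Theorem \ref{gasket} gives an operator with no adjustable masses. It has rank two and satisfies \eqref{cliff}, the quantity $\|Du\|^2$ is the energy of the function $u$, and the Dixmier trace is comparable to the Hausdorff measure.

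The general construction develops the idea of \cite{CIL}. A curve is replaced by a {\em wire}, which is a vector supported on a thin set of positive measure and carrying approximately a unit current between two points. Smaller wires are attached to each wire, and so on indefinitely. Some of them repair the error in the current, and the others mix the values of a function at nearby points. The mixing dissipates energy at every scale, and this is the source of compactness.

Section 1 fixes the terminology. Wires and their networks are built in Sections 2 and 3, and Section 4 attaches an operator to a network. The main theorem and its applications are in Section 5. Section 6, which is independent of Sections 2--5, treats the gasket. Section 7 lists some open problems.

\section{Notation and preliminaries}

\noindent Throughout, $(X,d)$ is a compact metric space with more than one point. Balls are closed, $\Lip(X)$ is the algebra of complex Lipschitz functions, and $L(f)$ is the Lipschitz constant. Inner products are linear in the first variable.

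A {\em module} is a separable Hilbert space $H$ with a unital representation of $C(X)$, which we extend to bounded Borel functions. For $\xi\in H$ we put $\mu_\xi(E)=\|1_E\xi\|^2$. A {\em spectral measure} is a probability measure $\mu$ whose null sets are the sets $E$ with $1_EH=0$. The {\em rank} is the least number of vectors generating $H$. A module of rank $N$ is a direct integral of subspaces $H_x\subset\bc^N$. We call $\mu$ {\em diffuse} if it vanishes on every rectifiable curve. A function has {\em bounded commutator} with a closed operator if it preserves the domain and the commutator is bounded.

\begin{Dfn}
A {\bf first-order spectral triple} on $(X,d)$ consists of $\Lip(X)$, a module $H$ and a self-adjoint operator $D$ with compact resolvent, such that every $f\in\Lip(X)$ has bounded commutator with $D$, the operator $[D,f]$ commutes with $C(X)$, and $\|[D,f]\|=L(f)$ for real $f$.
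\end{Dfn}

\begin{Dfn}
A {\bf symbol} on a module $H$ is a linear map $\sigma$ from $\Lip(X)$ to the commutant of $C(X)$ such that
\begin{itemize}
\item[(i)] $\sigma(\bar f)=\sigma(f)^*$ and $\sigma(fg)=f\sigma(g)+g\sigma(f)$;
\item[(ii)] $\sigma(f_k)\to\sigma(f)$ weakly if $f_k\to f$ uniformly and $\sup L(f_k)<\infty$;
\item[(iii)] $\|\sigma(f)\|=L(f)$ for real $f$.
\end{itemize}
\end{Dfn}

Thus a symbol is a Hermitian matrix of derivations in the sense of \cite{We1} which determines the metric. The next proposition, in the spirit of \cite[Theorem 19]{We1}, shows that these definitions lose no generality.

\begin{Prop}\label{conv}
Let $(\mathcal B,H,D)$ be a spectral triple over a dense $*$-subalgebra of $C(X)$ which satisfies the order-one condition. Let $\mathcal L$ be the set of real continuous $f$ with bounded commutator of norm at most $1$, and suppose that $d(x,y)=\sup_{f\in\mathcal L}|f(x)-f(y)|$. Then $(\Lip(X),H,D)$ is a first-order spectral triple. For every first-order spectral triple, $\sigma(f)=i[D,f]$ is a symbol.
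\end{Prop}

\begin{proof}
For $f\in\mathcal L$ and $g\in\mathcal B$ we have $[[D,f],g]=[[D,g],f]=0$, so $[D,f]$ commutes with $C(X)$. The chain rule therefore holds for polynomials in two elements of $\mathcal L$, and by closedness for $C^1$ functions. The set $\mathcal L$ is uniformly closed, and the maximum of two variables is a uniform limit of $C^1$ functions $\phi$ with $|\partial_1\phi|+|\partial_2\phi|\le1$. Hence $\mathcal L$ is a lattice. A real function with $L(f)\le1$ can be approximated at any two points by elements of $\mathcal L$, so it lies in $\mathcal L$ by the lattice form of the Stone--Weierstrass theorem. This proves the first claim. In the second, only (ii) needs checking, and it is clear for matrix coefficients between vectors of $\dom D$.
\end{proof}

\begin{Lemma}\label{local}
Let $\sigma$ be a symbol. If real Lipschitz functions $f,g$ agree on a Borel set $E$, then $1_E\sigma(f)=1_E\sigma(g)$. Moreover, $X$ is geodesic.
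\end{Lemma}

\begin{proof}
We may take $g=0$. Then $1_E\sigma(f)=1_E\sigma(fe^{-kf^2})$, which tends weakly to $0$. Next, suppose that $B(p,R)$ and $B(q,R)$ are disjoint, and let $f=(R-d(p,\cdot))_+-(R-d(q,\cdot))_+$. By the first claim $\|\sigma(f)\|\le1$, so $2R\le d(p,q)$. By compactness midpoints exist, and so do geodesics.
\end{proof}

We use the following facts on the Arens--Eells space $\mathrm{AE}(X)$, the predual of the real Lipschitz functions modulo constants \cite[Chapter 3]{We2}. It consists of the real functionals $\beta$ which vanish on constants and are continuous along uniformly convergent sequences with bounded Lipschitz constants. If $\|\beta\|<\eta$, and $\beta(f)$ depends only on the restriction of $f$ to a compact set $B$, then
\begin{equation}\label{AE}
\beta=\sum_i t_i(\delta_{y_i}-\delta_{x_i}),\qquad t_i\ge0,\quad x_i,y_i\in B,\quad \sum_it_id(x_i,y_i)<\eta .
\end{equation}
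(By McShane's extension theorem, $\beta$ lies in $\mathrm{AE}(B)$ with the same norm.) Filling the boundary of a current by means of \eqref{AE} is a device from recent work on the flat chain conjecture; see \cite{BD} and its references.

Finally, $P_\lambda$ is the spectral projection of $|D|$ for $[0,\lambda]$, and the {\em metric dimension} is the infimum of the $s$ with $\tr(1+D^2)^{-s/2}<\infty$. Suppose that $\tr P_\lambda\asymp\lambda^s$. A Dixmier trace $\Tr_\omega(f|D|^{-s})$, with $|D|^{-s}=0$ on the kernel, is then a generalized limit of the logarithmic means of the diagonal entries in an eigenbasis of $|D|$ \cite{KLPS}. By partial summation, for $f\ge0$,
\begin{equation}\label{dix}
\liminf_{\lambda\to\infty}\frac{\tr(fP_\lambda)}{\lambda^s}\le\Tr_\omega(f|D|^{-s})\le\limsup_{\lambda\to\infty}\frac{\tr(fP_\lambda)}{\lambda^s}.
\end{equation}

\section{Wires}

\noindent In Sections 2--4 we fix a symbol on a module $H$ of finite rank $N$ with diffuse spectral measure $\mu$. We work in $\tilde H=H\otimes\bc^{2N}$, and there we write $\sigma$ for the symbol $\sigma\otimes\mathrm{diag}(1_N,-1_N)$. A vector $\xi\in\tilde H$ defines an element
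\[
\beta_\xi(f)=\la\sigma(f)\xi,\xi\ra
\]
of $\mathrm{AE}(X)$, of norm at most $\|\xi\|^2$. For the constant function on a curve from $p$ to $q$, with $\sigma(f)=f'$, this would be $\delta_q-\delta_p$.

\begin{Lemma}\label{wire}
Let $U$ be the closed $\delta$-neighborhood of a geodesic from $p$ to $q\ne p$, and let $\eta>0$. There is $\xi\in1_U\tilde H$ with $\|\xi\|^2\le d(p,q)$ and $\|\beta_\xi-(\delta_q-\delta_p)\|<\eta$.
\end{Lemma}

\begin{proof}
A vector of $\tilde H$ is a pair of fields of linear maps $\xi_\pm(x):\bc^N\to H_x$. Both $\beta_\xi$ and $\|\xi\|^2$ are linear in the pair of positive fields $\xi_\pm\xi_\pm^*$. Every integrable pair of positive fields occurs, as one sees by taking square roots. Hence $\{\beta_\xi:\xi\in1_U\tilde H,\ \|\xi\|^2\le d(p,q)\}$ is convex.

If $\delta_q-\delta_p$ were not in its closure, the Hahn--Banach theorem would give a real $f$ with $\|1_U\sigma(f)\|\le1$ and $f(q)-f(p)>d(p,q)$. Subdividing the geodesic, we find points $x,y$ on it with $d(x,y)<\delta$ and $f(y)-f(x)>d(x,y)$. The function
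\[
g=\min\{(f-f(x))_+,\ (\delta-d(y,\cdot))_+\}
\]
vanishes outside $U$, so $L(g)=\|\sigma(g)\|\le1$ by Lemma \ref{local}. But $g(y)-g(x)>d(x,y)$, a contradiction.
\end{proof}

\begin{Prop}\label{disjoint}
Let $p_i\ne q_i$ and $\eta_i>0$ be given for $i\ge1$. There are disjoint Borel sets $S_i\subset B(p_i,2d(p_i,q_i))$ with $\sum\mu(S_i)<1$, and vectors $\xi_i\in1_{S_i}\tilde H$, such that
\[
\|\xi_i\|^2\le d(p_i,q_i),\qquad\|\beta_{\xi_i}-(\delta_{q_i}-\delta_{p_i})\|<\eta_i .
\]
\end{Prop}

\begin{proof}
Choose successively $U_i\subset B(p_i,2d(p_i,q_i))$ and $\zeta_i\in1_{U_i}\tilde H$ by Lemma \ref{wire}, with error less than $\eta_i/2$. Since geodesics are null sets, we can take $U_i$ so thin that $\mu(U_i)<2^{-i}$ and $\|1_{U_i}\zeta_k\|^2<2^{-i}\eta_k$ for all $k<i$. Put $S_i=U_i\setminus\bigcup_{k>i}U_k$ and $\xi_i=1_{S_i}\zeta_i$. Then $\beta_{\zeta_i}-\beta_{\xi_i}=\beta_{\zeta_i-\xi_i}$ has norm at most $\eta_i/2$.
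\end{proof}

\section{Networks of wires}

\noindent We rescale so that $X$ has diameter at most $1$, and put $r_n=2^{-n^2}$. Choose finite sets $V_0\subset V_1\subset\cdots$, where $V_n$ is maximal with mutual distances greater than $r_n$, and Borel maps $\pi_n:X\to V_n$ with $d(x,\pi_nx)\le r_n$.

An {\em edge of level $n$} is an ordered pair $\eps=(p,q)$ of distinct points of $V_n$ with $d(p,q)\le3r_n$. Its {\em cost} is $r_n$, its reverse is $\bar\eps$, and $[f]_\eps=f(q)-f(p)$. By projecting points of a geodesic to $V_n$, we can join any $v,v'\in V_n$ by a simple chain of edges of level $n$, of total cost at most $2d(v,v')$, whose vertices are within $r_n$ of that geodesic. We fix such chains.

Let $M=2N^2+1$. Let $\mathcal A$ be the finite set of linear forms on $\bc^M$ consisting of the coordinates $u_k$ and the forms $u_k+\omega u_l$, where $k<l$ and $\omega^4=1$.

\begin{Dfn}
The {\bf network} of level $n\ge0$ at $p\in V_n$ is the following tree. Each node $e$ has a level $n(e)$ and a base point $p_e$, and we put $r_e=r_{n(e)}$. The root $o$ has level $n$ and base point $p$. A node $e$ has one child $c$ for each pair consisting of a form $\alpha_c\in\mathcal A$ and an edge $(p_c,q_c)$ of level $n(c)>n(e)$ with both ends in $B(p_e,20r_e)$. We write $c\prec e$ and $[f]_c=f(q_c)-f(p_c)$. The nodes other than the root are called {\bf wires}.
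\end{Dfn}

Put $V_k^e=\{p_e\}$ for $k=n(e)$, and $V^e_k=V_k\cap B(p_e,20r_e)$ for $k>n(e)$.

\begin{Lemma}\label{count}
There is a nondecreasing sequence $\kappa_k$ such that $M\sum_{n(e)\le k}\#V^e_k\le\kappa_k$ in every network. If $X$ is doubling with upper Minkowski dimension $Q$, one may take $\kappa_k\le r_k^{-Q-o(1)}$.
\end{Lemma}

\begin{proof}
A node of level at most $k$ is determined by a sequence of forms and of edges with increasing levels at most $k$. This gives the first claim.

Now let $X$ be doubling, and let $b_l$ be the largest number of nodes of level $l$ with a common base point. Boundedly many edges of a given level start at a point, and a ball of radius $20r_i$ contains boundedly many points of $V_i$. So $b_l\le C\sum_{i<l}b_i$ for $l>n(o)$, whence $b_l\le(1+C)^l$. Each point of $V_k$ then lies in at most $C\sum_{i\le k}b_i=r_k^{-o(1)}$ of the sets $V_k^e$. Finally, $\#V_k\le r_k^{-Q-o(1)}$.
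\end{proof}

Take a $\mu$-equidistributed sequence and project its $n$-th term to a point $x_n\in V_n$. The sequence $(x_n)_{n\ge0}$ is still equidistributed. We consider simultaneously the networks of level $n$ at $x_n$, with roots $o_n$.

Put $\eta_0=1/(720\,\#\mathcal A)$. We apply Proposition \ref{disjoint} to the triples $(p_c,q_c,\eta_0r_c)$ of all wires of all these networks. For each $n\ge1$ we include one more triple $(x_n,q,\eta)$ with $\eta<d(x_n,q)\le r_n$, and we give the resulting set to the root $o_n$. The rest of $X$ goes to $o_0$. We have now partitioned $X$ into sets $S_e\subset B(p_e,6r_e)$ of positive measure, one for each node.

Define
\[
\theta_k=\frac{2^{-k}}{200M\,4^{k+2}},\qquad \Lambda_k=\sum_{l>k}\frac{4^{l+2}r_l}{\theta_l}.
\]
Then $\Lambda_k$ decreases to $0$, and $r_k\le\Lambda_k=r_k^{1-o(1)}$.

\begin{Prop}\label{network}
For each node $e$ there are generators $\xi^e_1\ne0,\xi^e_2,\dots,\xi_M^e$ of $1_{S_e}\tilde H$, and linear forms $a_c$ on $\bc^M$ for $c\prec e$, with the following properties. For $u\in\Lip(X)^M$ put $j_eu=\sum u_k\xi_k^e$ and $A_eu=\sum\sigma(u_k)\xi^e_k$.
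\begin{itemize}
\item[(i)] $2\re\la A_eu,j_eu\ra=[\,|u_1|^2]_e-\sum_{c\prec e}[\,|a_cu|^2]_c$, the first term being omitted if $e$ is a root.
\item[(ii)] $\sum_k\|\xi_k^e\|^2\le4r_e$ and $\sum_{c\prec e}r_c|a_c|^2\le r_e/10$.
\item[(iii)] If $k\ge n(e)$ and $u$ vanishes on $V_k^e$, then
\[
\|j_eu\|^2+\sum_{c\prec e}r_c|a_cu(p_c)|^2\le\Lambda_k\sum_{c\prec e,\ n(c)>k}|[a_cu]_c|^2 .
\]
\end{itemize}
\end{Prop}

\begin{proof}
Write $n=n(e)$. For a wire let $\xi_1$ be the vector from Proposition \ref{disjoint}, and for a root let it be a small nonzero vector. Let $\xi_2,\dots,\xi_M$ be small generators, which exist because $\tilde H$ has rank at most $2N^2$. The Leibniz rule gives
\[
2\re\la A_eu,j_eu\ra=\sum_{k,l}\la\sigma(u_k\bar u_l)\xi_k,\xi_l\ra .
\]
By polarization this is $[\,|u_1|^2]_e-\sum_{\alpha\in\mathcal A}\beta_\alpha(|\alpha u|^2)$, without the first term for a root. Here each $\beta_\alpha\in\mathrm{AE}(X)$ depends only on restrictions to $B(p_e,6r_e)$, by Lemma \ref{local}. If the small vectors are small enough, then $\|\beta_\alpha\|<\eta_0r_e$ and $\sum\|\xi_k\|^2\le4r_e$. We shall take $a_c=(t'_c+t''_c)^{1/2}\alpha_c$, where the weights $t'_c$ represent the functionals $\beta_\alpha$ and the weights $t''_c$ provide the mixing.

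For $x\in B(p_e,15r_e)$, let $\Gamma_{n+1}(x)$ be the chain of level $n+1$ from $p_e$ to $\pi_{n+1}x$. For $l>n+1$, let $\Gamma_l(x)$ be the chain of level $l$ from $\pi_{l-1}x$ to $\pi_lx$; it stays within $3r_{l-1}$ of $x$. All these chains lie in $B(p_e,20r_e)$, and $\Gamma_l(x)$ has at most $32r_{l-1}/r_l=4^{l+2}$ edges.

Let $x\ne y$ lie in $B(p_e,6r_e)$, and let $k>n$ be least with $r_k\le d(x,y)$. Take the chain of level $k$ from $\pi_kx$ to $\pi_ky$, together with $\Gamma_l(y)$ and the reverse of $\Gamma_l(x)$ for all $l>k$. This expresses
\begin{equation}\label{chain}
f(y)-f(x)=\sum[f]_\eps\qquad\text{with total cost at most }18\,d(x,y),
\end{equation}
and all the edges lie in $B(p_e,15r_e)$. Inserting \eqref{chain} in \eqref{AE}, we obtain $t'_c\ge0$ with
\[
\beta_\alpha(f)=\sum_{c\prec e,\ \alpha_c=\alpha}t'_c[f]_c,\qquad\sum_{c\prec e}r_ct'_c|\alpha_c|^2\le36\,\#\mathcal A\,\eta_0r_e=\frac{r_e}{20}.
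\]

The measure $m=\sum_k\mu_{\xi_k}+\sum_cr_ct'_c|\alpha_c|^2\delta_{p_c}$ lives on $B(p_e,15r_e)$ and has mass at most $5r_e$. For an edge $\eps$ of level $l>n$ put
\[
\tau(\eps)=\theta_lr_l^{-1}\,m\{x:\eps\in\Gamma_l(x)\}.
\]
If $c$ has edge $\eps$ and $\alpha_c$ is a coordinate, let $t''_c=\tau(\eps)+\tau(\bar\eps)$. Otherwise let $t''_c=0$. Then
\[
\sum_cr_ct''_c\le2M\sum_l4^{l+2}\theta_l\,m(X)\le r_e/20,
\]
which gives (ii). The weights $t''_c$ are invariant under reversal of edges, so their contributions to (i) cancel, and (i) holds.

Let $u$ vanish on $V^e_k$, and put $U(x)=\sum_{l>k}\sum_{\eps\in\Gamma_l(x)}|[u]_\eps|$. The chains $\Gamma_l(x)$ with $l\le k$ lie in $V_k^e$, and the later ones lead from $V_k^e$ to $x$. So $U(x)$ bounds $|u|$ at $x$ and at every vertex of every $\Gamma_l(x)$. The left side of (iii) is therefore at most
\[
\int|u|^2dm+2\sum_l4^{l+2}\theta_l\int U^2dm\le2\int U^2dm .
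\]
By the Cauchy--Schwarz inequality $2\int U^2dm\le2\Lambda_k\sum\tau(\eps)|[u]_\eps|^2$, the sum being over edges of level greater than $k$. This is at most the right side of (iii).
\end{proof}

\section{The operator of a network}

\noindent We fix one of the networks, with root $o$ of level $n$, and put $H_o=\bigoplus_e1_{S_e}\tilde H$, the sum being over its nodes. All vectors in $H_o$ are supported in $B(p_o,40r_n)$. In this section $C$ denotes absolute constants.

\begin{Thm}\label{T}
There is a closed, densely defined operator $T$ on $H_o$ with compact resolvent and the following properties.
\begin{itemize}
\item[(i)] Each $f\in\Lip(X)$ preserves $\dom T$, and $[T,f]=\sigma(f)$.
\item[(ii)] There is a nonzero vector in $\ker T\cap\ker T^*$.
\item[(iii)] For $k\ge n$, each of $|T|$ and $|T^*|$ has at most $\kappa_k$ eigenvalues below $(C\Lambda_k)^{-1}-1$. For $k=n$ each has at most one.
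\item[(iv)] If $n=0$, every real continuous function having bounded commutator with $T$ is Lipschitz.
\end{itemize}
\end{Thm}

We join the wires by upwind conditions, as is done in discontinuous Galerkin schemes for transport equations, and obtain $T$ as a vanishing viscosity limit. We first set up the notation.

Consider families $u=(u_e)$ with $u_e\in\Lip(X)^M$. For $c\prec e$ put
\[
y_c=a_cu_e,\qquad z_c=u_{c,1},\qquad w_c=z_c-y_c .
\]
The {\em defect} of $u$ at $c$ is $u_c-y_c\mathbf e_1$, and the defect at $o$ is $u_o$. A family is determined by its defects. Let $\mathcal D$ be the $\Lip(X)$-module of families with finitely many nonzero defects. By Proposition \ref{network}(ii), for $u\in\mathcal D$ the sum $\sum r_e(\|u_e\|_\infty+L(u_e))^2$ converges geometrically over the generations. This justifies the sums below, and in particular the definitions
\[
ju=\sum_ej_eu_e,\qquad Au=\sum_eA_eu_e .
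\]
On $\mathcal D$ we define the sesquilinear form
\begin{align*}
t(u,v)=\la Au,jv\ra&+\sum_c\Big(w^u_c(p_c)\overline{z^v_c(p_c)}-w^u_c(q_c)\overline{y^v_c(q_c)}\Big)\\
&+\sum_e\sum_{k\ge2}u_{e,k}(p_e)\overline{v_{e,k}(p_e)} .
\end{align*}
Proposition \ref{network}(i) gives $2\re\la Au,ju\ra=\sum_c[\,|z_c|^2-|y_c|^2]_c$. Completing the squares, we find
\begin{equation}\label{W}
2\re t(u,u)=W(u)^2:=\sum_c\big(|w_c(p_c)|^2+|w_c(q_c)|^2\big)+2\sum_e\sum_{k\ge2}|u_{e,k}(p_e)|^2 .
\end{equation}

Let $Zu\in H_o\oplus\ell^2$ consist of $Au$, the numbers $r_c^{-1/2}w_c(x)$ and $r_c^{1/2}y_c(x)$ for $x=p_c,q_c$, and the numbers $u_{e,k}(p_e)$ for $k\ge2$. A function acts on each of these coordinates by its value at the point concerned. Then
\begin{equation}\label{leib}
Z(fu)=fZu+\sigma(f)ju,\qquad t(fu,v)-t(u,\bar fv)=\la\sigma(f)ju,jv\ra .
\end{equation}
Let $\mathcal V$ be the Hilbert space obtained by separating and completing $\mathcal D$ for $\|ju\|^2+\|Zu\|^2$. The objects $j,Z,t,W$ and the action of $\Lip(X)$ extend continuously to $\mathcal V$.

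For $0<\eta\le1$ the form
\[
t_\eta(u,v)=\la ju,jv\ra+t(u,v)+\eta\la Zu,Zv\ra
\]
is coercive. By the Lax--Milgram theorem, each $g\in H_o$ determines a unique $u^\eta\in\mathcal V$ with $t_\eta(u^\eta,v)=\la g,jv\ra$ for all $v$. We put $R_\eta g=ju^\eta$. By \eqref{W},
\begin{equation}\label{energy}
\|R_\eta g\|^2+\tfrac12W(u^\eta)^2+\eta\|Zu^\eta\|^2=\re\la g,R_\eta g\ra .
\end{equation}

A wire transports the value $y_c(p_c)$ to $q_c$, where it is compared with $y_c(q_c)$. The dissipation $W$ should therefore control
\[
G_k(u)^2=\sum_{n(c)>k}|[y_c]_c|^2,\qquad k\ge n .
\]

\begin{Lemma}\label{apriori}
The seminorm $G_k$ extends continuously to $\mathcal V$, and
\[
W(u^\eta)^2+G_k(u^\eta)^2\le C\big(r_k\|g\|^2+\|g\|\,\|R_\eta g\|\big).
\]
\end{Lemma}

\begin{proof}
Let $\zeta=(\zeta_c)$ be a finitely supported family of numbers, and put $\|\zeta\|_\pm^2=\sum r_c^{\pm1}|\zeta_c|^2$. Let $v^\zeta\in\mathcal D$ have the constant defects $\zeta_c\mathbf e_1$, and defect zero at $o$. All its components are constant multiples of $\mathbf e_1$, so $Av^\zeta=0$. For this family $z=\zeta+y$, and $\|y\|_+^2\le\|z\|_+^2/10$ by Proposition \ref{network}(ii). Thus $\|z\|_+\le2\|\zeta\|_+$ and $\|y\|_+\le\|\zeta\|_+$. It follows that
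\begin{equation}\label{test}
\|jv^\zeta\|\le4\|\zeta\|_+,\quad\|Zv^\zeta\|\le2\|\zeta\|_-,\quad|t(u,v^\zeta)|\le7\|Zu\|\,\|\zeta\|_+ .
\end{equation}
By definition $\overline{t(v^\zeta,u)}=\sum\bar\zeta_c(z^u_c(p_c)-y^u_c(q_c))$. Polarizing \eqref{W} and subtracting this, we obtain
\begin{equation}\label{key}
t(u,v^\zeta)=\sum_c\bar\zeta_c\big([y^u_c]_c+w^u_c(q_c)\big).
\end{equation}
Together with \eqref{test}, this shows that $G_k$ is continuous.

Now let $\|\zeta\|_{\ell^2}\le1$, with $\zeta$ supported on levels greater than $k$. If $r_c\le\eta$ on the support, then $|t(u^\eta,v^\zeta)|\le7\eta^{1/2}\|Zu^\eta\|$ by \eqref{test}. If $r_c>\eta$ on the support, the equation for $u^\eta$ gives
\[
|t(u^\eta,v^\zeta)|=|\la g-R_\eta g,jv^\zeta\ra-\eta\la Zu^\eta,Zv^\zeta\ra|\le8r_k^{1/2}\|g\|+2\eta^{1/2}\|Zu^\eta\| .
\]
We split a general $\zeta$ into these two parts, and conclude by \eqref{key} and \eqref{energy}.
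\end{proof}

\begin{Lemma}\label{poinc}
For each $k\ge n$ there is a subspace $\mathcal D_k\subset\mathcal D$ of codimension at most $\kappa_k$, and at most $1$ if $k=n$, on which
\[
\|ju\|^2\le C\Lambda_k\big(W(u)^2+G_k(u)^2\big).
\]
\end{Lemma}

\begin{proof}
We require $u_e=0$ on $V^e_k$ if $n(e)<k$, and $u_{e,1}(p_e)=0$ if $n(e)=k$. The bound on the codimension is Lemma \ref{count}. Put
\[
X_e=r_e|u_e(p_e)|^2,\qquad E_e=\sum_{c\prec e,\ n(c)>k}|[y_c]_c|^2,
\]
so that $\sum E_e=G_k(u)^2$. Apply Proposition \ref{network}(iii), with index $\max(k,n(e))$, to $u_e-u_e(p_e)$, and apply (ii) to the constant $u_e(p_e)$. This gives
\begin{equation}\label{two}
\|j_eu_e\|^2\le2\Lambda_kE_e+8X_e,\qquad\sum_{c\prec e}r_c|y_c(p_c)|^2\le2\Lambda_kE_e+\tfrac15X_e .
\end{equation}
If $n(e)<k$, then $X_e=0$. If $n(e)=k$, then $X_e=r_k\sum_{l\ge2}|u_{e,l}(p_e)|^2$. If $n(c)>k$, then
\[
X_c\le2r_c|y_c(p_c)|^2+2r_k\Big(|w_c(p_c)|^2+\sum_{l\ge2}|u_{c,l}(p_c)|^2\Big).
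\]
Hence $\sum X_e\le2r_kW(u)^2+4\Lambda_kG_k(u)^2+\frac25\sum X_e$. The sum is finite, so the last term can be absorbed. The first inequality in \eqref{two} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Complete $\mathcal D$ for $\|ju\|^2+W(u)^2+G_n(u)^2$. By Lemma \ref{poinc}, the map $j$ has norm at most $(C\Lambda_k)^{1/2}$ on a closed subspace of finite codimension in this completion. So $j$ is compact there. By Lemma \ref{apriori} the set $\{R_\eta g:0<\eta\le1\}$ is then precompact for each $g$. The $R_\eta$ are contractions, so along some sequence $\eta\to0$ they converge strongly to an operator $R$. By \eqref{energy}, $\re\la Rg,g\ra\ge\|Rg\|^2$.

Suppose that $u^\eta$ lies in the closure of $\mathcal D_k$ in $\mathcal V$, which imposes at most $\kappa_k$ linear conditions on $g$. The two lemmas and $r_k\le\Lambda_k$ give $\|R_\eta g\|\le C\Lambda_k\|g\|$. Strong convergence is uniform on the unit sphere of a finite-dimensional space. Therefore
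\begin{equation}\label{sv}
\text{at most $\kappa_k$ singular values of $R$ exceed $C\Lambda_k$,}
\end{equation}
and at most one does if $k=n$. In particular $R$ is compact.

We next show that $R$ has dense range. If $u\in\mathcal D$ and $W(u)=0$, then $t(u,v)=\la Au,jv\ra$ for all $v$. With $g=ju+Au$ we get $t_\eta(u^\eta-u,v)=-\eta\la Zu,Zv\ra$. The choice $v=u^\eta-u$ gives $\|R_\eta g-ju\|^2\le\eta\|Zu\|^2$. Thus
\begin{equation}\label{ext}
R(ju+Au)=ju\qquad\text{if }W(u)=0 .
\end{equation}
Let $u$ have the single defect $\mathbf e_k$ at $e$, and put $\Xi_k^e=ju$. If a Lipschitz function $\chi$ vanishes at $p_e$ and (for a wire) at $q_e$, then $W(\chi u)=0$. Since $\mu$ has no atoms, the closed range of $R$ contains the module generated by all the $\Xi^e_k$. This module contains the vectors $\xi^e_k=\Xi^e_k-\sum_{c\prec e}a_c(\mathbf e_k)\Xi^c_1$, so it is $H_o$.

Since $R+R^*\ge0$, we have $\ker R=\ker R^*=0$. We define $T=R^{-1}-1$. This operator is closed and densely defined, and $\re\la Tx,x\ra\ge0$. Statement (iii) follows from \eqref{sv}, applied to $R$ and $R^*$. By \eqref{ext} the contraction $R$ fixes $\Xi_1^o\ne0$. Then so does $R^*$, which proves (ii).

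For (i), let $v^\eta$ solve the adjoint problem $t_\eta(\cdot,v^\eta)=\la j\,\cdot,g'\ra$, so that $jv^\eta=R_\eta^*g'$. Both $\|Zu^\eta\|$ and $\|Zv^\eta\|$ are $O(\eta^{-1/2})$. By \eqref{leib},
\begin{align*}
\la(fR_\eta-R_\eta f)g,g'\ra&=t_\eta(fu^\eta,v^\eta)-t_\eta(u^\eta,\bar fv^\eta)\\
&=\la R_\eta\sigma(f)R_\eta g,g'\ra+O(\eta^{1/2}).
\end{align*}
As the convergence is strong, we obtain $fRg=R(fg+\sigma(f)Rg)$. This is (i).

For (iv), let $f$ be real and continuous, with $\|[T,f]\|\le1$. As in Proposition \ref{conv}, $[T,f]$ commutes with $C(X)$, and $\|[T,\phi(f)]\|\le1$ whenever $\phi$ is $C^1$ with $|\phi'|\le1$. Let $c\prec o$ and $\Xi=\Xi_1^c$. Then $\|\Xi\|^2\le16r_c$ by \eqref{test}. Formula \eqref{key}, with $\zeta$ the unit vector at $c$ and $u=\psi v^\zeta$, gives $\la\sigma(\psi)\Xi,\Xi\ra=[\psi]_c$ for Lipschitz $\psi$.

Choose $\phi$ close to the identity, such that $F=\phi(f)$ is constant on disjoint neighborhoods of $p_c$ and $q_c$. Let $0\le\chi\le1$ be Lipschitz, zero at these two points and one outside the neighborhoods. For $x=\chi\Xi$, \eqref{ext} and \eqref{W} give $Tx=\sigma(\chi)\Xi$ and $\re\la Tx,x\ra=0$. The Hermitian part of $T$ is nonnegative, so $\la Tx',x\ra=-\la x',Tx\ra$ for all $x'\in\dom T$. Using Lemma \ref{local} we find
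\[
\la[T,F]x,x\ra=\la F\sigma(1-\chi^2)\Xi,\Xi\ra=[F]_c .
\]
Hence $|[f]_c|\le16r_c$. When $n=0$, every edge of positive level belongs to a child of $o$, and \eqref{chain} shows that $f$ is Lipschitz.
\end{proof}

\section{Sums of network operators}

\noindent As in \cite{CIL}, a direct sum of our operators has an infinite-dimensional kernel, and each summand must be shifted. We use the shifts to fix the volume and the dimension. From now on $\sigma$ again denotes the symbol on $H$.

\begin{Thm}\label{main}
Let $\sigma$ be a symbol on a module $H$ of finite rank $N$ with diffuse spectral measure $\mu$. There is a first-order spectral triple $(\Lip(X),H\otimes\bc^{4N},D)$ with the following properties.
\begin{itemize}
\item[(i)] $i[D,f]=\sigma(f)\otimes J$, where $J$ is a fixed self-adjoint unitary matrix.
\item[(ii)] Only Lipschitz functions in $C(X)$ have bounded commutator with $D$. Thus Connes' formula, taken over all real continuous functions, gives the metric $d$.
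\item[(iii)] $\tr(fP_\lambda)/\tr P_\lambda\to\int f\,d\mu$ for every $f\in C(X)$.
\end{itemize}
If $X$ is doubling with upper Minkowski dimension $Q$, then $D$ can be chosen with any metric dimension $s\in[Q,\infty)$. For $s>Q$ one can also arrange that $\tr P_\lambda\sim\lambda^s$, and then $\Tr_\omega(f|D|^{-s})=\int f\,d\mu$ for every Dixmier trace.
\end{Thm}

\begin{proof}
Let $T_n$ be the operator of the network with root $o_n$, and recall that $\bigoplus_nH_{o_n}=\tilde H$. For a nondecreasing sequence $0<\lambda_n\to\infty$ put
\[
D=\bigoplus_{n\ge0}\begin{pmatrix}\lambda_n&T_n^*\\T_n&-\lambda_n\end{pmatrix}\quad\text{on }\tilde H\otimes\bc^2 .
\]
This operator is self-adjoint. Since $[T_n^*,f]=-[T_n,\bar f]^*$, statement (i) holds with $J=\mathrm{diag}(1_N,-1_N)\otimes\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$. Statement (ii) follows from Theorem \ref{T}(iv), applied to real and imaginary parts.

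The square of the $n$-th summand is $(\lambda_n^2+T_n^*T_n)\oplus(\lambda_n^2+T_nT_n^*)$. By Theorem \ref{T}(ii), $|D|$ has two orthogonal eigenvectors with eigenvalue $\lambda_n$ supported in $B(x_n,40r_n)$. We count the remaining eigenvalues in $[0,\lambda]$. Let $k(\lambda)$ be the least $k$ with $(C\Lambda_k)^{-1}-1>\lambda$. By Theorem \ref{T}(iii), the summands with $n\ge k(\lambda)$ contribute none. The others contribute at most
\[
N_0(\lambda)=2k(\lambda)\kappa_{k(\lambda)} ,
\]
whatever the $\lambda_n$ are. So $D$ has compact resolvent, and for $f\in C(X)$,
\[
\tr(fP_\lambda)=2\sum_{\lambda_n\le\lambda}\big(f(x_n)+o(1)\big)+O(N_0(\lambda)),
\]
where $o(1)$ refers to $n\to\infty$. Hence (iii) holds as soon as $\Phi(\lambda)=2\#\{n:\lambda_n\le\lambda\}$ satisfies $N_0=o(\Phi)$, which we can always arrange.

In the doubling case $r_{k(\lambda)}=\lambda^{-1+o(1)}$, so $N_0(\lambda)\le\lambda^{Q+o(1)}$ by Lemma \ref{count}. For $s>Q$ we choose $\Phi(\lambda)\sim\lambda^s$ and use \eqref{dix}; a constant factor in $\Phi$ accounts for the rescaling made in Section 3. For $s=Q$ we choose $\Phi(\lambda)\sim(N_0(\lambda)+\lambda^Q)\log\lambda$.
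\end{proof}

Recall that $\mu$ is Ahlfors $Q$-regular if $\mu(B(x,r))\asymp r^Q$ up to the diameter. For $Q>1$ such a measure is diffuse.

\begin{Cor}\label{class}
Let $\mu$ be a diffuse probability measure on $(X,d)$. A first-order spectral triple of finite rank with spectral measure $\mu$ exists if and only if there is a symbol of finite rank with spectral measure $\mu$. If so, and if $\mu$ is Ahlfors $Q$-regular, then the finite metric dimensions of these triples form exactly the interval $[Q,\infty)$.
\end{Cor}

\begin{proof}
By Proposition \ref{conv} and Theorem \ref{main}, only the lower bound remains. Take a nonzero $\xi\in\dom D$. By Lebesgue differentiation and Egorov's theorem, there is a set $E$ of positive measure such that
\[
(\mu_\xi+\mu_{D\xi})(B(x,2r))\le C\mu_\xi(B(x,r))\ne0
\]
for $x\in E$ and all small $r$. The set $E$ contains at least $cr^{-Q}$ points $x_i$ at mutual distances greater than $5r$. Let $\chi_i=\min\{1,(2-d(x_i,\cdot)/r)_+\}$. The vectors $\chi_i\xi$ are orthogonal, and by Lemma \ref{local} so are the $D\chi_i\xi$. Moreover $\|D\chi_i\xi\|\le Cr^{-1}\|\chi_i\xi\|$. Hence $\tr P_{C/r}\ge cr^{-Q}$.
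\end{proof}

We turn to the Clifford relation. Let $(\mathcal E,\mathcal F)$ be a strongly local regular Dirichlet form on $L^2(X,\mu)$ whose energy measures have densities $|\nabla f|^2$. Its {\em intrinsic metric} is the supremum of $f(x)-f(y)$ over the real continuous $f\in\mathcal F$ with $|\nabla f|\le1$. Its {\em index} \cite{Hi} is the least $k$ for which there is a derivation $\partial:\mathcal F\to L^2(\mu;\mathbb R^k)$ with $|\partial f|=|\nabla f|$.

\begin{Cor}\label{dirichlet}
Suppose that the index is a finite number $k$, that $\mu$ is a diffuse probability measure, and that the intrinsic metric $d$ metrizes the compact space $X$. Then there is a first-order spectral triple on $(X,d)$, on a trivial bundle of rank at most $2^{k+2}$ over $(X,\mu)$, which satisfies \eqref{cliff} and the conclusions of Theorem \ref{main}.
\end{Cor}

\begin{proof}
A real continuous function is $1$-Lipschitz exactly when it belongs to $\mathcal F$ and $|\nabla f|\le1$ \cite[Theorem 4.9]{FLW}. Choose anticommuting self-adjoint unitaries $\gamma_1,\dots,\gamma_k$ of size $N=2^{\lfloor k/2\rfloor}$, and put $\sigma(f)=\sum(\partial f)_l\gamma_l$. The required continuity holds because $\partial$ is closed. So $\sigma$ is a symbol, and $\sigma(f)^2=|\nabla f|^2$ for real $f$.
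\end{proof}

\begin{rem}
The corollary applies to every closed connected sub-Riemannian manifold of dimension at least two, with its Carnot--Carath\'eodory metric and horizontal Clifford multiplication. Through Cheeger's Dirichlet form \cite{Ch}, it applies to every compact space with a diffuse doubling measure and a $2$-Poincar\'e inequality; the intrinsic metric is then bi-Lipschitz equivalent to the given one. Laakso's spaces \cite{Lk} are Ahlfors regular examples in every real dimension $Q>1$.
\end{rem}

\section{The Sierpinski gasket: energy, geodesic metric and Hausdorff measure}

\noindent Let $K$ be the gasket, with corners $q_0,q_1,q_2$. Its energy is
\[
\mathcal E(u)=\lim_{n\to\infty}\tfrac12(5/3)^n\sum|u(p)-u(q)|^2,
\]
where the sum is over the sides of the cells of level $n$. Let $\mathcal F$ be its domain, and let $\nu_u$ be the energy measure of $u$, of mass $\mathcal E(u)$. The Kusuoka measure is $\nu=\nu_{h_1}+\nu_{h_2}$, where $h_1,h_2$ is an $\mathcal E$-orthonormal pair of harmonic functions. Let $\rho$ be the geodesic metric of the image of $K$ under $(h_1,h_2)$. Let $h$ be the harmonic function with boundary values $0,1,1$, so that $\mathcal E(h)=1$.

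For a cell $C$ of level $n$ put $R_C=(3/5)^n$ and $\ell_C=(R_C\nu(C))^{1/2}$. In this section $c$ denotes positive constants. We use the following known facts.
\begin{itemize}
\item[(a)] The harmonic extension matrices are invertible. So the oscillation of a harmonic function, and the measure $\nu$, decrease at most by a fixed factor from a cell to any of its three subcells. Energy measures have no atoms.
\item[(b)] The measures $\nu_h$ and $\nu$ are equivalent. The derivative $u'=d\nu_{u,h}/d\nu_h$ of $u\in\mathcal F$ satisfies $\nu_u=|u'|^2\nu_h$ \cite{Ku,Hi}.
\item[(c)] The metric $\rho$ is the intrinsic metric for $|\nabla u|^2=d\nu_u/d\nu$ \cite{Ki,Ka1}.
\item[(d)] The Hausdorff dimension $s$ of $(K,\rho)$ lies in $(1,2)$, and $\mathcal H^s(C)\asymp\ell_C^s$ for all cells \cite{Ka2}.
\end{itemize}

\begin{Thm}\label{gasket}
The derivative $u\mapsto u'$ extends to a closed operator $T$ from $L^2(\nu)$ onto $L^2(\nu_h)$, whose kernel consists of the constants, such that $D=\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$ has the following properties.
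\begin{itemize}
\item[(i)] $D$ defines a first-order spectral triple of rank two on $(K,\rho)$, and $[D,f]^2=-|\nabla f|^2$ for real Lipschitz $f$.
\item[(ii)] $\|D(u,0)\|^2=\mathcal E(u)$ for all $u\in\mathcal F$.
\item[(iii)] $\tr(1_BP_\lambda)\asymp\lambda^s\mathcal H^s(B)$, uniformly for all cells $B$ and $\lambda\ge c/\ell_B$.
\end{itemize}
In particular the metric dimension is $s$, and $\Tr_\omega(f|D|^{-s})\asymp\int f\,d\mathcal H^s$ for continuous $f\ge0$.
\end{Thm}

Dissipative extensions of derivatives along divergence-free fields on fractals have been studied by Hinz and Schefer \cite{HS}. We need an extension which obeys the Leibniz rule and has a compact inverse. That inverse will be integration along a random path, obtained from the usual decomposition of an acyclic flow into paths.

For a corner $p$ of a cell $C$ put $\phi_C(p)=\frac32R_C^{-1}(\bar h_C-h(p))$, where $\bar h_C$ is the mean of the three corner values. This is the inward normal derivative of $h$. It is unchanged on passing to the subcell at $p$, and it has opposite values on the two sides of a junction point. We denote its modulus by $\phi(p)$. Call $p$ an {\em entrance} of $C$ if $\phi_C(p)>0$ and an {\em exit} if $\phi_C(p)<0$. The three numbers $\phi_C(p)$ have sum zero and, by (a), are not all zero. Thus {\em every cell has a unique entrance or a unique exit}. With $\Phi_C=\max|\phi_C|$ we have, for any entrance $p$ and exit $q$,
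\begin{equation}\label{osc}
h(q)-h(p)\asymp\osc_Ch\asymp R_C\Phi_C\asymp(R_C\nu_h(C))^{1/2}.
\end{equation}

Consider the following Markov chain on the vertices of level $n$. It starts at $q_0$. From an entrance of a cell it moves to an exit $q$ of that cell, with probability proportional to $\phi(q)$. It stops at $q_1$ or $q_2$. The function $h$ increases along the chain, and each cell is crossed at most once. By induction on $h(p)$, the vertex $p$ is visited with probability $\phi(p)$.

The chain of level $n+1$, observed on the vertices of level $n$, also moves from entrances to exits and has the same visiting probabilities. Since a cell has a unique entrance or a unique exit, it is the chain of level $n$. The chains therefore define a random continuous path $\gamma:[0,1]\to K$ with $h(\gamma_t)=t$. Given that it visits a vertex, its past and future are independent.

We choose $t$ uniformly in $[0,1]$, independently of $\gamma$, and let $C_n$ be the cell of level $n$ being crossed at time $t$. The probability that $C_n=C$ is $-\sum_p\phi_C(p)h(p)=\nu_h(C)$, so $\gamma_t$ has law $\nu_h$. For $g\in L^2(\nu_h)$ define
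\[
Ig(x)=\be\Big[\int_0^tg(\gamma_\tau)\,d\tau\ \Big|\ \gamma_t=x\Big].
\]
This is a contraction of $L^2(\nu_h)$. Like the Volterra operator, it has nonnegative Hermitian part. Its adjoint $I^\dagger$ is given by the same formula with $\int_t^1$. Below, $\|g\|$ is the norm of $L^2(\nu_h)$.

\begin{Lemma}\label{sup}
For each cell $C$ we have $|I(1_Cg)|\le cR_C^{1/2}\|g\|$ a.e.\ on $C$. The operators $1_CI1_{K\setminus C}$ and $1_{K\setminus C}I1_C$ have rank at most two.
\end{Lemma}

\begin{proof}
The bounds on the ranks follow by conditioning on the entrance, respectively the exit, by which the path crosses $C$.

For the estimate let $g\ge0$. For a vertex $p\in C$ with $\phi(p)>0$ put
\[
a_C(p)=\be\Big[\int_0^{h(p)}(1_Cg)(\gamma_\tau)\,d\tau\ \Big|\ \gamma\text{ visits }p\Big].
\]
In the definition of $I(1_Cg)$, stop the integral at the entrance to $C_k$ and condition on $C_k$. On $C$ this gives convex combinations of the numbers $a_C(p)$, and they converge in $L^2$ to $I(1_Cg)$ as $k\to\infty$. So it is enough to bound $a_C(p)$.

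The path spends time at most $\osc_Ch$ in $C$. The Cauchy--Schwarz inequality and \eqref{osc} give
\begin{equation}\label{crude}
a_C(p)\le c\,(\Phi_C/\phi(p))^{1/2}R_C^{1/2}\|g\| .
\end{equation}
Suppose first that $p$ is an exit of $C$, and let $C'$ be the subcell at $p$. By (a), $\Phi_{C'}\ge c\,\Phi_C$. If $p$ is the only exit of $C'$, then $\phi(p)=\Phi_{C'}$ and \eqref{crude} suffices. Otherwise $C'$ has a unique entrance $p'$, with $\phi(p')=\Phi_{C'}$, and
\[
a_C(p)=a_C(p')+a_{C'}(p)\le cR_C^{1/2}\|g\|+a_{C'}(p).
\]
We iterate this. The remainder tends to zero by dominated convergence, and the geometric series gives $a_C(p)\le cR_C^{1/2}\|g\|$.

If $p$ is an entrance of $C$, then $a_C(p)=0$. Any other $p$ is an exit of the last cell of a sequence $C=B_0\supset B_1\supset\dots\supset B_m$ of successive subcells. Before reaching $p$, the time spent in $B_i\setminus B_{i+1}$ consists of complete crossings of at most two subcells of $B_i$. Conditioning on their exits and using the case just proved, we get $a_C(p)\le c\sum_iR_{B_i}^{1/2}\|g\|\le cR_C^{1/2}\|g\|$.
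\end{proof}

\begin{Lemma}\label{parts}
For $f\in\mathcal F$ and $g\in L^2(\nu_h)$ we have
\[
If'=f-f(q_0),\qquad f\,Ig=I(fg+f'\,Ig).
\]
\end{Lemma}

\begin{proof}
Let $b_C$ be the $\nu_h$-mean of $f'$ on $C$, and let $p,q$ be an entrance and an exit of $C$. Apply the inequality $|u(q)-u(p)|^2\le2R_C\nu_u(C)$ to $u=f-b_Ch$. By \eqref{osc} and (b),
\[
\Big|\frac{f(q)-f(p)}{h(q)-h(p)}-b_C\Big|^2\le\frac c{\nu_h(C)}\int_C|f'-b_C|^2d\nu_h .
\]
By martingale convergence, the slopes of the piecewise linear interpolations of $f\circ\gamma$ at the vertices of level $n$ converge to $f'(\gamma_t)$ in mean square. So almost surely $f\circ\gamma$ is absolutely continuous, with derivative $f'\circ\gamma$. This gives the first formula.

By Lemma \ref{sup} we may assume in the second formula that $g$ is bounded. Let $k$ be bounded too, and put $F=\int_0^tg(\gamma_\tau)d\tau$ and $G=\int_t^1k(\gamma_\tau)d\tau$. The product rule along the path and Fubini's theorem give
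\[
\la f\,Ig,k\ra=\la I(fg),k\ra+\be[f'(\gamma_t)F\bar G].
\]
Let $F_n$ and $G_n$ be the parts of $F$ and $G$ before and after the crossing of $C_n$. Given $C_n=C$, the path is conditioned to cross $C$ and is weighted by the duration of the crossing. If $C$ has a unique entrance, this weight depends only on the future of the entrance. If $C$ has a unique exit, it depends only on the past of the exit. In both cases $F_n$ and $G_n$ are conditionally independent. Letting $n\to\infty$, we obtain $\be[F\bar G\,|\,\gamma_t]=(Ig\,\overline{I^\dagger k})(\gamma_t)$. The last term above is thus $\la I(f'Ig),k\ra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gasket}]
By Lemma \ref{parts} the range of $I$ is dense in $L^2(\nu_h)$. Since $I+I^\dagger\ge0$, it follows that $I$ is injective. The constant $1$ is not in the range, because $\|1_{\{h<\delta\}}Ig\|^2\le\delta^2\|g\|^2$ while $\nu_h\{h<\delta\}=\delta$. We may therefore define
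\[
T(a+Ig)=g,\qquad a\in\bc,\ g\in L^2(\nu_h).
\]
From now on we regard $I$ as an operator from $L^2(\nu_h)$ to $L^2(\nu)$. It is bounded by Lemma \ref{sup}, so $T$ is closed. By Lemma \ref{parts}, $T$ extends the derivative, which gives (ii), and $T(fu)=fTu+f'u$ for $f\in\mathcal F$ and $u\in\dom T$. Identify $L^2(\nu_h)$ unitarily with $L^2(\nu)$. For real Lipschitz $f$, the commutator $[T,f]$ becomes multiplication by a real function of modulus $|\nabla f|$. With (c), this proves (i), except for the compactness of the resolvent.

Let $B$ be a cell and $0<\theta\le\ell_B$. Divide $B$ into the maximal cells $C$ with $\ell_C\le\theta$. By (a) they satisfy $\ell_C\asymp\theta$, and by (d) their number is comparable to $(\ell_B/\theta)^s$. By Lemma \ref{sup} the operator $\sum_C1_CI1_C$ has norm at most $c\theta$, and it differs from $1_BI$ and from $I1_B$ by operators of rank at most $c(\ell_B/\theta)^s$. Taking $B=K$, we see that $I$ is compact. Hence $D$ has compact resolvent.

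Write $P_\lambda=P^0\oplus P^1$. Up to an operator of rank one, $1_BP^0=(1_BI)TP^0$. Also $1_BP^1=(I1_B)^*T^*P^1$. Consequently at most $c(\ell_B/\theta)^s$ singular values of $1_BP_\lambda$ exceed $c\lambda\theta$, and none exceeds $1$. Since $s<2$, we obtain for $\lambda\ge c/\ell_B$
\[
\tr(1_BP_\lambda)=\|1_BP_\lambda\|_{HS}^2\le c\int_0^1\tau\,(\lambda\ell_B/\tau)^s\,d\tau\le c(\lambda\ell_B)^s .
\]

For the lower bound, take for each $C$ in the division the function $u_C$ which vanishes at the corners of $C$ and outside $C$, equals $1$ at the three midpoints, and is harmonic on the subcells. It is at least $3/5$ on a cell two levels below $C$. By (a), $\mathcal E(u_C)\le c\theta^{-2}\int|u_C|^2d\nu$. Take $\theta$ to be a large constant multiple of $1/\lambda$. The vectors $(u_C,0)$ then span a space of dimension at least $c(\lambda\ell_B)^s$, supported in $B$, on which $\|Du\|\le\lambda\|u\|/2$. On this space $\|P_\lambda u\|^2\ge\frac34\|u\|^2$, so $\tr(1_BP_\lambda)\ge c(\lambda\ell_B)^s$. By (d) this proves (iii), and the last assertions follow from \eqref{dix}.
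\end{proof}

\begin{rem}
By (ii), the quadratic form of $T^*T$ extends that of the Kusuoka Laplacian. The two operators cannot be equal for any extension $T$ of the derivative which gives a spectral triple. Equality would force $\dom T=\mathcal F$, and $D$ would be the operator $\partial+\partial^*$ of \cite{HT,HKT}, whose kernel is infinite-dimensional.
\end{rem}

\section{Concluding remarks}

\noindent For a diffuse measure, Theorem \ref{main} shows that the order-one condition, finite rank and compact resolvent together demand nothing beyond a finite-dimensional first-order calculus. We make no claim that our triples satisfy the regularity or orientability axioms of \cite{Co2}. The following questions are left open here.

\begin{itemize}
\item[(i)] At the critical value $s=Q$ we obtain $\tr P_\lambda=\lambda^{Q+o(1)}$. Which symbols on an Ahlfors $Q$-regular space can be realized with $\tr P_\lambda=O(\lambda^Q)$?
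\item[(ii)] Can the K-homology class be prescribed along with the symbol, in the way it is prescribed for curve triples in \cite{CIS}?
\item[(iii)] Diffuseness was used only to make the wires disjoint and to exclude atoms. Can the rank be kept finite when $\mu$ charges some curves?
\item[(iv)] In Theorem \ref{gasket}, does $\lambda^{-s}\tr P_\lambda$ converge, and is the Dixmier trace exactly a multiple of the Hausdorff measure?
\end{itemize}

\end{document}
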